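# Common leaves force compatibility: duality for all very small trees of a free product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guirardel and Horbez proved that an arational tree of a free product is determined, up to equivariant homeomorphism, by one leaf of its dual lamination not carried by a point stabilizer. We prove a duality theorem with no hypothesis on the trees: two very small trees are compatible unless a single free or cyclic splitting carries all their common leaves. We deduce unique duality at every point of the boundary of the cyclic splitting graph, and show that the trees representing such a point form a simplex. We also describe the common leaves of any family of trees with dense orbits.

## 1. Introduction

Let $G=G_1*\dots*G_k*F_N$, where the $G_i$ are nontrivial countable groups. Subgroups conjugate into some $G_i$ are *peripheral*, and the Kurosh rank is $\operatorname{rk}G=k+N$. Let $\overline{\mathcal O}$ be the closure of unprojectivized outer space. It consists of the nontrivial minimal very small $G$-trees in which peripheral subgroups are elliptic. Each $T\in\overline{\mathcal O}$ has a dual lamination $L^2(T)$ [GH, Definition 4.2].

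Two trees are *compatible* if some $G$-tree has equivariant alignment-preserving maps onto both. A *$\mathcal Z$-splitting* is a nontrivial minimal simplicial $G$-tree in which peripheral subgroups are elliptic and edge stabilizers are trivial or nonperipheral cyclic. A subgroup *carries* a leaf if its boundary contains both endpoints of a translate of the leaf. A splitting *carries* a set of leaves if each of them is carried by a vertex stabilizer.

### Previous results

Bestvina–Reynolds [BR] and Hamenstädt [Ham] proved unique duality for arational trees of free groups, building on Coulbois–Hilion–Reynolds [CHR]. The strongest version we know is the following.

**Theorem** (Guirardel–Horbez [GH, Theorem 13.1]). *Let $T$ be arational and $T'\in\overline{\mathcal O}$. Suppose $L^2(T)\cap L^2(T')$ contains a leaf not carried by a point stabilizer of $T$. Then $T'$ is arational and equivariantly homeomorphic to $T$ for the observers' topology.*

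Arational trees lie in the larger class of *$\mathcal Z$-averse* trees. These are the trees not compatible with any tree of $\overline{\mathcal O}$ that is compatible with a $\mathcal Z$-splitting. Two of them are *equivalent* if they are compatible with a common tree of $\overline{\mathcal O}$. A tree is *mixing* if finitely many translates of any arc cover any other arc.

Horbez [H2] identified the equivalence classes with the boundary points of the cyclic splitting graph (see also [Ham] for free groups). He also proved the following; see [BHW, Theorem 1.4] for a summary in free groups.

**(H)** A tree of $\overline{\mathcal O}$ compatible with a $\mathcal Z$-averse tree is $\mathcal Z$-averse. Every class contains a mixing tree. Every tree in a class has an alignment-preserving map onto every mixing tree in that class. Two mixing trees in a class are related by an alignment-preserving bijection.

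It was known that the mixing trees of a class form a simplex and that the whole class is contractible [H2].

### New results

**Theorem A.** *Let $T,T'\in\overline{\mathcal O}$. Then $T$ and $T'$ are compatible, or some $\mathcal Z$-splitting carries $L^2(T)\cap L^2(T')$.*

*If $T$ and $T'$ have dense orbits and are not compatible, the splitting can be chosen with one orbit of edges, and with edge group either trivial or generated by an element hyperbolic in $T$ or $T'$.*

Cyclic splittings are needed here. The trees dual to two transverse irrational foliations of a punctured torus are not compatible. They share the boundary leaf, which no free splitting carries.

For $G=F_N$, a current $\mu$ satisfies $\langle T,\mu\rangle=0$ exactly when its support lies in $L^2(T)$ [KL]. So if no $\mathcal Z$-splitting carries the support, all trees dual to $\mu$ are pairwise compatible.

**Theorem B.** *Let $T$ be mixing and $\mathcal Z$-averse, with equivalence class $\mathcal C$.*

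1. *If $\ell\in L^2(T)$ is not carried by a point stabilizer of $T$, then no $\mathcal Z$-splitting carries $\ell$. Every $T'\in\overline{\mathcal O}$ with $\ell\in L^2(T')$ belongs to $\mathcal C$, and so has an alignment-preserving map onto $T$.*
2. *There is such a leaf with $\mathcal C=\{T'\in\overline{\mathcal O}:\ell\in L^2(T')\}$.*
3. *Any two trees in $\mathcal C$ are compatible, and the projectivization of $\mathcal C$ is a finite-dimensional simplex.*

This contains the Guirardel–Horbez theorem. Indeed, arational trees are mixing and $\mathcal Z$-averse [H3]. If $T$ is arational, the tree $T'$ in part 1 is arational by [GH, Lemma 11.3], and (H) gives the homeomorphism. Theorem B cannot be obtained from the arational case just by enlarging the peripheral system, since point stabilizers of $T$ need not be elliptic in $T'$.

For a subgroup $H$, let $T_H$ be its minimal subtree in $T$. If $T_H$ is a point, let $L^2(T_H)$ be the set of all leaves of $H$.

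**Theorem C.** *Let $\mathcal T\subset\overline{\mathcal O}$ be any nonempty family of trees with dense orbits. There are finitely many nonperipheral subgroups $H_1,\dots,H_r$, with $r\ge0$ and $\sum_i(\operatorname{rk}H_i-1)\le\operatorname{rk}G-1$, such that*
$$\bigcap_{T\in\mathcal T}L^2(T)=\bigcup_{i=1}^r G\cdot\bigcap_{T\in\mathcal T}L^2(T_{H_i}).$$
*For each $i$, the trees $T_{H_i}$ with $T\in\mathcal T$ are pairwise compatible, and each is a point or has dense orbits.*

To our knowledge, all three theorems are new even for free groups. The proofs use the map $Q$ of [GH] and the finiteness theorem for its fibers. They do not use the splitting induction, the reconstruction theorem or the duality theorem of that paper.

## 2. Background and three lemmas

Arcs are nondegenerate, and maps between $G$-trees are equivariant.

Fix a Grushko tree $R$ without inversions. The group $G$ acts freely on its edges, with finitely many orbits. The boundary of $G$ is the compact metrizable space $B=\partial_\infty R\sqcup V_\infty$, where $V_\infty$ is the set of vertices of infinite valence. Each edge divides $B$ into two clopen *halves*, and these generate the topology.

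We write $g_n\to\xi$ if the $g_n$-translates of one edge, equivalently of every edge, converge to $\xi\in B$. Every sequence of distinct elements has a convergent subsequence. Let $\partial H$ be the set of limits of sequences in a subgroup $H$, and $\partial^2H$ the set of pairs of distinct points of $\partial H$. If $H$ is nonperipheral of finite Kurosh rank, then $R_H/H$ is finite and $\partial H$ is the boundary of $R_H$.

A *leaf* is a pair of distinct points of $B$, which we also view as the geodesic joining them in $R$. A *lamination* $L$ is a closed, $G$-invariant, flip-invariant set of leaves, possibly empty. The set $L_f$ of its leaves crossing an edge $f$ is compact.

We use the following facts.

**(F1)** [GH, §1 and Corollaries 4.5, 4.8]. Suppose $T\in\overline{\mathcal O}$ does not have dense orbits. Its *Levitt splitting* is a $\mathcal Z$-splitting obtained by collapsing closed subtrees $T_s$ at positive distance from one another. Its edge groups fix arcs of $T$. Each vertex group $G_s$ acts with dense orbits on $T_s$, which may be a point. This splitting carries $L^2(T)$. If a ray to $\xi\in\partial_\infty R$ has bounded image under a map $R\to T$, then $\xi$ lies in some $\partial G_s$.

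In (F2)–(F5), $T\in\overline{\mathcal O}$ has dense orbits. Let $\overline T$ be its completion. Give $\widehat T=\overline T\cup\partial_\infty T$ the observers' topology, which is generated by directions.

**(F2)** [H1], [GH, Lemma 4.18]. Arc stabilizers are trivial. There are finitely many orbits of branch points and of points with nontrivial stabilizer. Point stabilizers have finite Kurosh rank. There are Grushko trees of arbitrarily small covolume with $1$-Lipschitz maps onto $T$.

**(F3)** [GH, §6]. There is a continuous equivariant surjection $Q:B\to\widehat T$ with these properties.

- If $g_n\to\xi$, then $g_nz\to Q(\xi)$ for all $z\in\overline T$. In particular, $Q(u)$ is the fixed point of $G_u$ when $u\in V_\infty$.
- For $\xi\in\partial_\infty R$, we have $Q(\xi)\in\overline T$ exactly when a ray to $\xi$ has bounded image in $T$.
- A leaf $(\alpha,\omega)$ lies in $L^2(T)$ exactly when $Q(\alpha)=Q(\omega)$. The common value defines a map $Q^2:L^2(T)\to\overline T$, continuous for the metric topology.

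**(F4)** [GH, Corollary 6.9]. If $g_n\to\xi$ and the points $g_n^{-1}x$ lie in a metrically compact subset of $\overline T$, then $Q(\xi)=x$.

**(F5)** [GH, Theorem 8.1], extending [CH]. Outside finitely many orbits, the fibers of $Q$ have at most two points.

Call $x\in T$ *regular* if it has valence two, trivial stabilizer, and at most two preimages under $Q$. All but countably many points of $T$ are regular. Put $\Omega_f=Q^2(L^2(T)_f)$, a compact subset of $\overline T$.

Whenever a tree with dense orbits exists, $R$ is not a line. We assume this in the next lemma.

**Lemma 2.1.** *If $g_n\to\xi$ and $g_n^{-1}\to\eta$, then $g_n$ converges to the constant map $\xi$ uniformly on compact subsets of $B\setminus\{\eta\}$. The pairs $(h^{-\infty},h^{+\infty})$ with $h$ nonperipheral are dense among leaves. The space $B$ is perfect, and every orbit in it is dense.*

*Proof.* Let $U$ be the neighborhood of $\xi$ cut out by a finite set $F$ of edges. Let $E$ be a half, bounded by an edge $e$, that omits $\eta$. For large $n$, the edge $g_ne$ is on the same side as $\xi$ of every edge in $F$, and the edges $g_n^{-1}F$ are on the side of $e$ opposite to $E$. Hence $g_nE\subset U$. Finitely many such halves cover any compact subset of $B\setminus\{\eta\}$.

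Every nonempty open set contains a half, and halves are infinite. Every segment of the minimal irreducible tree $R$ lies in an axis. The other assertions follow. ∎

**Lemma 2.2.** *If $T$ has dense orbits and $I\subset T$ is an arc, then $gI\cap I$ contains an arc for some $g\ne1$.*

*Proof.* Use (F2) with covolume less than the length of $I$. Subdivide $I$ into finitely many arcs, each contained in the image of an edge. Translate them into the images of a set of edge orbit representatives. By comparing lengths, two of the translated arcs overlap in an arc. They were translated by different elements. ∎

Let $X$ be a $G$-set and $A\subset X$. The translates of the partition $\{A,X\setminus A\}$ are called *walls*. Two walls are *nested* if a side of one is disjoint from a side of the other. A wall *separates* a set that meets both its sides.

**Lemma 2.3.** *Let $L$ be a lamination, and assume the following.*

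- **(W1)** *Walls are pairwise nested, and only finitely many separate any two points.*
- **(W2)** *The stabilizer of $A$ is trivial or nonperipheral cyclic.*
- **(W3)** *For some $h\in G$ and $o\in X$, at least $n$ walls separate $o$ from $h^no$, for every $n\geq 1$.*
- **(W4)** *There are equivariant choices of points $o_u\in X$ for $u\in V_\infty$, and of nonempty sets $X_\ell\subset X$ for $\ell\in L$. No wall separates $X_\ell$, and $o_u\in X_\ell$ when $u$ is an endpoint of $\ell$. For each edge $f$, only finitely many walls separate $\bigcup_{\ell\in L_f}X_\ell$.*

*Then $L$ is carried by a $\mathcal Z$-splitting with one orbit of edges and edge group $\operatorname{Stab}(A)$.*

*Proof.* By (W1), the standard construction of Dunwoody [D] gives a simplicial tree $S$ whose edges are the walls. It comes with an equivariant map $\pi:X\to V(S)$, and the edges of $[\pi a,\pi b]$ are the walls separating $a$ from $b$. Subdivide $S$ if there are inversions.

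There is one orbit of edges, with the stated stabilizer. By (W3), $h$ is hyperbolic, so $S$ is nontrivial and minimal. Finite peripheral groups are elliptic, and an infinite $G_u$ fixes $\pi(o_u)$.

Let $s(\ell)$ be the vertex $\pi(X_\ell)$. The map $s$ takes finitely many values on each $L_f$. We show that each endpoint $\alpha$ of $\ell$ lies in $\partial G_{s(\ell)}$. If $\alpha\in V_\infty$, this holds because $G_\alpha$ fixes $s(\ell)$. Otherwise choose edges $g_nf$ of $\ell$ tending to $\alpha$. After passing to a subsequence, $g_n^{-1}s(\ell)$ is constant. Then $g_ng_1^{-1}\in G_{s(\ell)}$ and $g_ng_1^{-1}\to\alpha$. ∎

## 3. An arc of missing leaves gives a splitting

**Proposition 3.1.** *Let $T$ have dense orbits, and let $L\subset L^2(T)$ be a lamination. Suppose that, for some edge $e$, the set $\Omega_e\setminus Q^2(L_e)$ contains an arc $I\subset T$. Then $L$ is carried by a $\mathcal Z$-splitting with one orbit of edges. Its edge group is trivial or is generated by an element $c$ with $(c^{-\infty},c^{+\infty})\notin L$.*

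We build a band complex containing $L$, in the spirit of [CHL] and [GH, §7]. If necessary, we reglue one band away from $L$ so that a leaf closes up. This adapts the classical construction of a closed curve from a recurrent leaf on a surface. The translates of the closed leaf will be the walls.

### Step 1: the bands

Orient the edges of $R$ equivariantly. Let $e$ run from $v$ to $w$, and let $E^-,E^+$ be the halves on the sides of $v,w$. Every point of $I$ has a preimage in each half.

Choose a regular interior point $x_0$ of $I$, with directions $\delta^\pm$. Lemma 2.1 gives $h$ with
$$h^{\pm\infty}\in E^\pm\cap Q^{-1}(\delta^\pm).$$
Its axis in $R$ contains $e$. By (F3), $h$ is hyperbolic in $T$, and its axis there contains $x_0$. Choose $p$ on this axis with $x_0\in(p,hp)$. Shrink $I$ around $x_0$ so that $I\subset(p,hp)$.

Choose nonempty finite sets $\Phi_f\subset T$, equivariantly in the edge $f$, such that
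$$\partial I\subset\Phi_e,\qquad hp\in\Phi_f\quad\text{for all }f\subset[v,hv].$$
This is possible because the action on edges is free. Put $P_f=\Phi_f\cup Q^2(L_f)$, and let $D_f$ be its convex hull. Both sets are compact, and $I\subset D_e$.

The set $I\cap P_e$ is finite. The nearest-point projection of $P_e$ to $I$ is compact, and it omits every regular interior point of $I$ outside $P_e$. Choose an open interval $J\subset I$ disjoint from this projection. Then
$$\text{every point of }D_e\text{ that projects into }J\text{ lies in }J.\tag{1}$$
We remain free to shrink $J$.

Let $\varphi$ be an increasing homeomorphism of $J$, to be chosen in Step 2. Extend it by the identity to a bijection of $\overline T$. Put $\varphi_{ke}=k\varphi k^{-1}$ for $k\in G$, and $\varphi_f=\mathrm{id}$ for all other edges. Each $\varphi_f$ preserves $D_f$ and has two further properties.

- **(P1)** It fixes every point of $P_f$ and preserves every direction at such a point.
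- **(P2)** If $z\in D_f$ and $\varphi_fz$ are regular, their directions can be matched bijectively so that $\varphi_f(D_f\cap\delta)$ lies in the direction matched with $\delta$.

Indeed, if $z\notin J$, then $J$ lies in one direction at $z$, so $\varphi$ preserves all directions at $z$. For $z\in J$, property (P2) follows from (1).

Define a $G$-graph $\Gamma$ with vertex set $\overline T\times V(R)$. For each edge $f$ from $u$ to $u'$ and each $z\in D_f$, join $(z,u)$ to $(\varphi_fz,u')$. The projection $\Gamma\to R$ is locally injective, so each component embeds as a subtree of $R$.

### Step 2: a closed component

Call a point *generic* if it is regular and not in $Gp$.

**Claim.** *We can choose $\varphi$, a generic $x\in J$, and a component $\tau$ of $\Gamma$ that meets $J\times\{v\}$ and has all first coordinates in $Gx$, so that one of the following holds:*

- *$\tau$ is finite;*
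- *$\tau$ is invariant under a nonperipheral element $g$, the quotient $\tau/\langle g\rangle$ is finite, and $(g^{-\infty},g^{+\infty})\notin L$.*

For generic $x\in J$, write $Q^{-1}(x)=\{\alpha_x,\omega_x\}$, with $\alpha_x\in E^-$ and $\omega_x\in E^+$. These are ends of $R$, because $x$ has trivial stabilizer. Let $\ell_x$ be the line joining them. The edge $e$ divides it into a negative and a positive ray. Both endpoints depend continuously on generic $x$, by compactness of $E^\pm$ and continuity of $Q$.

We first record a finiteness property.

**(P3)** Remove two edges of $\ell_x$ from $R$. The component between them contains only finitely many edges $f$ with $x\in D_f$.

Otherwise it contains distinct edges $g_nf$ with $g_n^{-1}x\in D_f$. By (F4), a subsequence tends to $\alpha_x$ or $\omega_x$. This is impossible, since the removed edges separate both ends from the component.

Call a ray of $\ell_x$ *broken* if it contains an edge $f$ with $x\notin D_f$. Suppose both rays are broken for some generic $x$. Take $\varphi=\mathrm{id}$. By (P3), the component of $(x,v)$ is finite, and the claim holds.

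Now suppose that no generic $x$ has both rays broken. If the positive ray is broken at $x$, it is broken at all nearby generic points, so their negative rays are unbroken. After shrinking $J$, we may therefore assume that
$$\text{all positive rays are unbroken, or all negative rays are unbroken.}\tag{2}$$

A *passage* of $x$ is an element $k\in G$ with $k^{-1}x\in J$. Its *position* is $k^{-1}x$. Since $\ell_x=k\ell_{k^{-1}x}$ as unoriented lines, the edge $ke$ lies on $\ell_x$. Order the passages along this line, and give each a sign according to the orientation of $ke$. Distinct passages have distinct positions.

We show that some generic $x$ has a *good pair*: two passages of the same sign such that no intermediate passage has position between theirs.

Suppose not. Then signs alternate. For any three consecutive passages, the middle position lies between the other two. So for every generic $x$, the sequence of positions is monotone.

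By Lemma 2.2, some generic $x\in J\setminus G\partial J$ has at least two passages. Let $k$ be a passage adjacent to the passage $1$. Choose a small open interval $J_0\ni x$ such that:

- $J_0$ and $k^{-1}J_0$ are disjoint subintervals of $J$;
- $J_0$ misses $k'J$ for each of the finitely many edges $k'e$ strictly between $e$ and $ke$.

Then $1$ and $k$ are adjacent passages of every generic point of $J_0$. By Lemma 2.2, there are $m\ne1$ and a generic $x'\in J_0\cap mJ_0$. Both $\{1,k\}$ and $\{m,mk\}$ are adjacent pairs of passages of $x'$. Its sequence of positions thus has two different steps between the disjoint intervals $J_0$ and $k^{-1}J_0$. This contradicts monotonicity.

So a good pair exists. After translating, we may assume that it is $\{1,g\}$ and that $e$ points toward $ge$. The edges $e$ and $ge$ are coherently oriented, so $g$ is hyperbolic in $R$ with axis through both. Put $y=g^{-1}x\in J$.

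The segment $[w,gv]$ lies in the positive ray of $\ell_x$, and also in the $g$-translate of the negative ray of $\ell_y$. By (2), $x\in D_f$ for each of its edges.

Choose $\varphi$ with $\varphi(y)=x$, supported in a neighborhood of $[x,y]$ in $J$ that contains no intermediate position. Let $C$ be the component between $e$ and $ge$ after these two edges are removed from $R$. No map $\varphi_f$ with $f\subset C$ moves $x$. Indeed, if $\varphi_{ke}$ moved $x$, then $k$ would be an intermediate passage with position in the support of $\varphi$.

Let $\tau$ be the component of $(x,w)$. Its part over $C$ is $\{x\}\times C_0$, where $C_0$ is a subtree containing $[w,gv]$. By (P3), $C_0$ is finite. The edge over $e$ joins $(y,v)$ to $(x,w)$, and the edge over $ge$ joins $(x,gv)$ to $g(x,w)$. Thus $\tau$ consists of the $\langle g\rangle$-translates of $\{x\}\times C_0$, joined in a row.

Finally, suppose the axis of $g$ were a leaf of $L$. Then $g$ would fix its $Q^2$-image, a point of $Q^2(L_e)$. The unique fixed point of $g$ would be the midpoint of $[y,gy]=[y,x]\subset J$. This contradicts $J\cap P_e=\varnothing$, and proves the claim.

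The stabilizer of $\tau$ acts freely on the tree $\tau$, since its first coordinates have trivial stabilizer. It is therefore trivial in the first case. In the second case it is infinite cyclic and contains $\langle g\rangle$ with finite index.

### Step 3: the walls

Call the sets $\overline T\times\{u\}$ *fibers*. We define a function $\sigma:V(\Gamma)\to\{-,0,+\}$ that vanishes exactly on $\tau$.

If $(z,u)\in\tau$, give opposite signs to the two directions at $z$ in its fiber. Since $\tau$ is a tree, these choices can be made consistently with the matchings in (P2).

Now let $f$ be an edge of $R$ leaving the projection of $\tau$ at $u$. Then $z\notin D_f$, so the connected set $D_f\times\{u\}$ has a single sign. Give that sign to all fibers beyond $f$.

The function $\sigma$ is constant on components of $\Gamma$, and $\tau$ determines it up to a global sign. Put
$$X=V(\Gamma)\setminus G\tau,\qquad A=X\cap\{\sigma=+\}.$$
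We check the hypotheses of Lemma 2.3.

**(W1).** Let $\tau'\ne\tau$ be a translate of $\tau$, with sign function $\sigma'$. Choose signs so that $\sigma=+$ on $\tau'$ and $\sigma'=+$ on $\tau$. The set $W=\{\sigma=\sigma'=-\}$ is a union of components of $\Gamma$.

If $W$ meets a fiber, it contains that fiber. Otherwise, follow a segment in the fiber from $W$ to its first point on $\tau\cup\tau'$. At that point the other sign is still negative, contrary to our choice. Since every $D_f$ is nonempty, $W$ is either empty or all of $V(\Gamma)$. It omits $\tau$, so it is empty. Hence the walls are nested.

The set $G\tau$ meets the fiber over $u$ in finitely many $G_u$-orbits. Each lies on a sphere about a fixed point of $G_u$, so it meets a segment at most twice. Thus any segment in a fiber meets only finitely many translates of $\tau$. Any two vertices of $\Gamma$ are joined by finitely many such segments and edges of $\Gamma$. So only finitely many walls separate them.

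**(W2).** By the same finiteness, two points of $X$ on a short segment through a vertex of $\tau$, one on each side, are separated by $\tau$ and by no other translate. So distinct translates define distinct walls. Hence $\operatorname{Stab}(A)$ has index at most two in $\operatorname{Stab}(\tau)$.

**(W3).** Put $o_n=(h^np,h^nv)\in X$. By (P1), the vertex $(h^{n+1}p,h^nv)$ lies in the same component of $\Gamma$ as $o_{n+1}$. Hence $\tau$ separates $o_n$ from $o_{n+1}$ exactly when it meets
$$[h^np,h^{n+1}p]\times\{h^nv\}.$$
It does so for $n=0$. We show that it does so for no other $n$.

Orient the axis of $h$ in $T$. Over $v$, the first coordinate of $\tau$ lies in the backward direction at $hp$. By (P1), this remains true over $[v,hv]$, as far as $\tau$ extends. That direction is contained in the backward direction at $h^2p$. Inductively, for $n\ge1$, any vertex of $\tau$ over $h^nv$ lies in the backward direction at $h^np$, and so misses the displayed segment. For $n<0$, use forward directions in the same way.

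It follows that $\tau,h\tau,\dots,h^{n-1}\tau$ define distinct walls separating $o_0$ from $o_n$.

**(W4).** Put $o_u=(Q(u),u)$ for $u\in V_\infty$, and
$$X_\ell=\{(Q^2(\ell),u):u\text{ is a vertex of }\ell\}.$$
The point $Q(u)$ has nontrivial stabilizer, so it is not in $Gx$. Also $\ell_x\notin L$, so $Q^2(\ell)\notin Gx$. Thus all these points lie in $X$. By (P1), $X_\ell$ lies in one component of $\Gamma$.

Let $f$ have origin $u$. Every $X_\ell$ with $\ell\in L_f$ meets the convex set $D_f\times\{u\}$. A translate of $\tau$ separating this set meets it, and so has an edge over $f$. There are finitely many such translates, because $G\tau$ has finitely many orbits of edges and $f$ has trivial stabilizer.

Lemma 2.3 now gives the splitting. Its edge group is trivial or commensurable with $\langle g\rangle$, which proves Proposition 3.1. ∎

Call a regular point $x$ *plain for $L$* if $Q^{-1}(x)$ is a single point or the pair of endpoints of a leaf of $L$.

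**Corollary 3.2.** *If $L\subset L^2(T)$ is not carried by a splitting as in Proposition 3.1, then every arc of $T$ contains uncountably many points plain for $L$.*

*Proof.* A regular point that is not plain lies in one of the countably many sets $\Omega_e\setminus Q^2(L_e)$. The intersection of such a set with an arc is locally closed. By Proposition 3.1 it has empty interior, so it is nowhere dense. Apply Baire's theorem. ∎

## 4. Crossing at plain points gives a free splitting

In this section $T$ and $T'$ have dense orbits, with maps $Q$ and $Q'$, and
$$L=L^2(T)\cap L^2(T')\ne\varnothing.$$
Put $\Psi=(Q,Q')$. A pair $(x,x')\in T\times T'$ of regular points determines four *quadrants*, the products of a direction at $x$ and a direction at $x'$. The pair *crosses* if all four meet $\Psi(B)$.

The next lemma is a form of Guirardel's compatibility criterion [G3]; see also [GL, Appendix A].

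**Lemma 4.1.** *One of the following holds.*

1. *There are arcs $I\subset T$ and $I'\subset T'$ such that every pair of regular interior points crosses.*
2. *Some $U\in\overline{\mathcal O}$, with length function $\|\cdot\|_T+\|\cdot\|_{T'}$, has $1$-Lipschitz alignment-preserving maps onto $T$ and $T'$.*

*Proof.* Let $\xi$ be an endpoint of a leaf of $L$, and put $Y=\Psi(G\xi)\subset\overline T\times\overline{T'}$. For a finite set $Y_0\subset Y$, each of its two projections spans a finite tree. The edges of these trees give two weighted families of bipartitions of $Y_0$. If a bipartition from the first family is not nested with one from the second, alternative 1 holds.

Suppose this never happens. The union of the two families is then the edge set of a finite tree. Give each edge the sum of its two weights. This tree induces the metric $d_T+d_{T'}$ on $Y_0$. Thus $Y$ is $0$-hyperbolic for that metric, and spans an $\mathbb R$-tree with an isometric $G$-action.

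Send the median of three points of $Y$ to the median of their first coordinates. The finite trees show that this map is well defined, is $1$-Lipschitz, and preserves betweenness. Extend it continuously to the closure of the set of medians, and linearly across complementary intervals. Do the same for second coordinates.

The two resulting maps preserve alignment, and distances are the sums of the two image distances. The minimal subtree $U$ maps onto $T$ and $T'$ and has the stated length function. Its arc stabilizers are trivial and its peripheral subgroups are elliptic, so $U\in\overline{\mathcal O}$. ∎

**Proposition 4.2.** *Let $x_0\in T$ and $x_0'\in T'$ be plain for $L$. Suppose $(x_0,x_0')$ crosses and $\Psi(B)$ is disjoint from $Gx_0\times Gx_0'$. Then a free splitting with one orbit of edges carries $L$.*

*Proof.* The argument imitates innermost-disc surgery in a $3$-manifold.

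Let $(x,x')\in Gx_0\times Gx_0'$ cross. By plainness, $Q'(Q^{-1}(x))$ is a single point $a'(x)\ne x'$. Likewise $Q(Q'^{-1}(x'))$ is a single point $a(x')\ne x$.

Let $d_*$ be the direction at $x$ containing $a(x')$, and let $d$ be the other direction. Define $d_*'\ni a'(x)$ and $d'$ at $x'$ in the same way. Then
$$Q(\xi)=x\ \Rightarrow\ Q'(\xi)\in d_*',\qquad Q'(\xi)=x'\ \Rightarrow\ Q(\xi)\in d_*.\tag{3}$$
Put $A=\Psi^{-1}(d\times d')$. By (3),
$$B\setminus A=Q^{-1}(d_*)\cup Q'^{-1}(d_*').\tag{4}$$
So $A$ is clopen. It is nonempty and proper because the pair crosses. It separates the endpoints of no leaf of $L$.

**Choosing an innermost pair.** Define
$$M(x,x')=\{g\in G: gx\in d,\ x'\in gd',\ (gx,x')\text{ crosses}\}.$$
Note that $1\notin M(x,x')$.

This set is finite. Otherwise, take distinct elements $g_n$ in it with $g_n\to\xi$ and $g_n^{-1}\to\eta$. By (F3), $Q(\xi)\notin d_*$ and $Q'(\eta)\notin d_*'$. By (3), $Q'(\xi)\ne x'$ and $Q(\eta)\ne x$.

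Let $\delta$ be the direction at $x$ that omits $Q(\eta)$, and let $\delta'$ be the direction at $x'$ containing $Q'(\xi)$. The compact set $Q^{-1}(\delta\cup\{x\})$ omits $\eta$. By Lemma 2.1, its $g_n$-translate lies in $Q'^{-1}(\delta')$ for large $n$. Then $(g_nx,x')$ does not cross, a contradiction.

Suppose $g\in M(x,x')$. Let $d_1,d_1'$ play the roles of $d,d'$ for the crossing pair $(gx,x')$. Since $gx\in d$ and $a(x')\in d_*$, we have $d_1\subset d$. Similarly $d_1'\subset gd'$. Therefore $k\mapsto kg$ injects $M(gx,x')$ into $M(x,x')\setminus\{g\}$.

Choosing a crossing pair that minimizes $|M(x,x')|$, we may thus assume that $M(x,x')=\varnothing$. This condition is symmetric in $T$ and $T'$, since exchanging the trees replaces $M$ by $M^{-1}$.

**Nestedness.** Let $g\ne1$. Then $gx\ne x$ and $gx'\ne x'$. We use the following observation.

($*$) If $gx\in d$ and $x'\in gd'$, then $\Psi(B)$ misses the quadrant $\delta\times\delta'$ at $(gx,x')$ determined by $x\notin\delta$ and $gx'\notin\delta'$.

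Indeed, some quadrant at $(gx,x')$ misses $\Psi(B)$, because $g\notin M(x,x')$. Each of the other three contains a quadrant at $(x,x')$ or at $(gx,gx')$, and both of these pairs cross.

If $d\cap gd=\varnothing$ or $d'\cap gd'=\varnothing$, then $A\cap gA=\varnothing$. Otherwise, in each tree, the two directions are comparable under inclusion or cover the tree. Up to exchanging the trees and replacing $g$ by $g^{-1}$, there are four cases.

1. $gd\subset d$ and $gd'\subset d'$. Then $gA\subset A$.
2. $gd\subset d$ and $d'\subset gd'$. By ($*$), $\Psi(B)$ misses $gd\times d'$. So $A\cap gA=\varnothing$.
3. $gd\subset d$ and $d'\cup gd'=\widehat{T'}$. By ($*$), $\Psi(B)$ misses $gd\times d_*'$. So $gA\subset A$, by (4).
4. $d\cup gd=\widehat T$ and $d'\cup gd'=\widehat{T'}$. By ($*$) for $g$ and $g^{-1}$, the set $\Psi(B)$ misses $gd_*\times d_*'$ and $d_*\times gd_*'$. Also $d_*\cap gd_*$ and $d_*'\cap gd_*'$ are empty. So $A\cup gA=B$, by (4).

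Thus the translates of $A$ are nested.

Suppose $gA=A$ with $g\ne1$. Then case 1 or 3 occurs, so $g^{\pm1}$ maps a direction properly into itself. Hence $g$ is hyperbolic in $T$ or $T'$, and so is nonperipheral. The infinite closed $g$-invariant sets $A$ and $B\setminus A$ would then both contain $g^{+\infty}$. This is impossible, so $\operatorname{Stab}(A)$ is trivial.

**The splitting.** Let $X\subset B$ consist of $V_\infty$ and all endpoints of leaves of $L$. It is dense, so $A\cap X$ also has trivial stabilizer. Put $o_u=u$, and let $X_\ell$ be the set of endpoints of $\ell$.

Since $A$ is clopen, there is a finite subtree $K\subset R$ such that $A$ is a union of pieces of the partition of $B$ cut out by the edges of $K$. Let $F\subset R$ be any finite subtree. For all but finitely many $g$, the trees $gK$ and $F$ share no edge.

For such $g$, consider the piece cut out by $gK$ in which $F$ lies. It contains $F\cap V_\infty$. It also contains an endpoint of every leaf crossing an edge of $F$, because $gK$ lies on just one side of that edge. Hence $gA$ does not separate the set consisting of $F\cap V_\infty$ and the endpoints of the leaves of $L$ crossing an edge of $F$. This gives (W4) and the finiteness in (W1).

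Finally, choose $h$ with $h^{+\infty}\in A$ and $h^{-\infty}\notin A$. After passing to a power, $hA\subsetneq A$. Any $o\in X\cap(A\setminus hA)$ satisfies (W3). Lemma 2.3 completes the proof. ∎

### Proof of Theorem A

If either tree does not have dense orbits, use (F1). If there are no common leaves, any one-edge free splitting works. So we are in the setting of this section.

Suppose that no splitting of the kind in the second paragraph of Theorem A carries $L$. The splittings in Proposition 3.1 are of that kind, since the axis of a nonperipheral element elliptic in both trees is a leaf of $L$. So Corollary 3.2 applies to both $T$ and $T'$.

Suppose alternative 1 of Lemma 4.1 holds. Choose a plain interior point $x_0\in I$. Then choose a plain interior point $x_0'\in I'$ outside the countable set $G\cdot Q'(Q^{-1}(x_0))$. Proposition 4.2 gives a one-edge free splitting carrying $L$, a contradiction.

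Hence alternative 2 holds, and the trees are compatible. ∎

The proof also gives the following statement.

**Corollary 4.3.** *If no $\mathcal Z$-splitting carries $L^2(T)\cap L^2(T')$, then alternative 2 of Lemma 4.1 holds.*

## 5. Proof of Theorem C

We need one further fact, which is based on an argument of Reynolds [Rey].

**(F6)** [GH, Corollary 11.7]. Let $T\in\overline{\mathcal O}$ have trivial arc stabilizers. Let a subgroup of $G$ act on a simplicial tree with trivial or cyclic edge stabilizers. Let $A_1,A_2$ be subgroups of it, of finite Kurosh rank, that fix distinct vertices. If both $T_{A_1}$ and $T_{A_2}$ have dense orbits, they meet in at most one point.

**Lemma 5.1.** *Let $T$ have dense orbits, and let $A\le G$ be nonperipheral of finite Kurosh rank. If $T_A$ is a point or has dense orbits, then $L^2(T)\cap\partial^2A=L^2(T_A)$. Otherwise the Levitt splitting of $T_A$ is a free splitting of $A$ carrying $L^2(T)\cap\partial^2A$.*

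*Proof.* In the first case, (F3) shows that $Q|_{\partial A}$ is constant or is the map $Q$ of $T_A$.

In the second case, the splitting is free because arc stabilizers are trivial. Let $\ell\in L^2(T)\cap\partial^2A$. Each endpoint of $\ell$ lies in $\partial A_s$ for some vertex $s$. For an end of $R$ this follows from (F1) and (F3). For a point of $V_\infty$ it holds because peripheral subgroups are elliptic. By (F3), $Q^2(\ell)$ then lies in the closure of $T_s$. Distinct subtrees $T_s$ are at positive distance, so both endpoints give the same vertex. ∎

Put $\rho(A)=\operatorname{rk}A-1$. The vertex groups of a $\mathcal Z$-splitting of $A$ have finite Kurosh rank [GH, proof of Corollary 11.8]. For a one-edge splitting, summing over the vertices of the quotient graph gives
$$\sum_v\rho(A_v)=\begin{cases}\rho(A)-1&\text{if the edge group is trivial,}\\ \rho(A)&\text{otherwise.}\end{cases}\tag{5}$$

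To see this, note that the peripheral conjugacy classes of $A$ correspond bijectively to those of the vertex groups. They account for all of $H_2(A;\mathbb Q)$. With rational coefficients, edge group $C$ and quotient graph $\Delta$, the Mayer–Vietoris sequence therefore gives
$$0\to H_1(C)\to\bigoplus_vH_1(A_v)\to H_1(A)\to H_1(\Delta)\to0.$$
Divide the two middle terms by the homology of the peripheral groups and count dimensions. This yields (5).

Now put $L=\bigcap_{T\in\mathcal T}L^2(T)$ and $L_A=L\cap\partial^2A$. Call $A$ *good* if the trees $T_A$, for $T\in\mathcal T$, are pairwise compatible and each is a point or has dense orbits. We prove the following by induction on $\rho(A)$, for every nonperipheral $A$ of finite Kurosh rank:

> There are finitely many good subgroups $H_i\le A$, with $\sum_i\rho(H_i)\le\rho(A)$, such that $L_A=\bigcup_iA\cdot L_{H_i}$.

Peripheral vertex groups carry no leaves, and we discard them.

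**Case 1: some $T_A$ is neither a point nor a tree with dense orbits.** By Lemma 5.1, a free splitting of $A$ carries $L_A$. Collapse it to one orbit of edges. By (5), its vertex groups have smaller rank. Induction and (5) give the assertion.

**Case 2: every $T_A$ is a point or has dense orbits.** If $A$ is good, we are done. Otherwise apply Theorem A to two incompatible trees $T_A$ and $T'_A$. By Lemma 5.1, we obtain a one-edge splitting of $A$ carrying $L_A$. Its edge group is trivial, or is generated by an element $c$ hyperbolic in one of the two trees, say $T$.

By (5), each vertex group has $\rho(A_v)\le\rho(A)$. Suppose equality holds. Then the edge group is nontrivial, and either the splitting is an HNN extension or the other vertex group is infinite cyclic. In both cases $c$ fixes $v$ and a distinct translate $av$.

The trees $T_{A_v}$ and $aT_{A_v}$ therefore share the axis of $c$. So $T_{A_v}$ is not a point, and by (F6) it does not have dense orbits. Thus $A_v$ falls under Case 1, which used the induction hypothesis only for smaller ranks.

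The assertion now holds for every vertex group, and (5) gives it for $A$. Taking $A=G$ and applying Lemma 5.1 to the $H_i$ proves Theorem C. ∎

## 6. Proof of Theorem B

### Part 1

Suppose a vertex group $G_v$ of a $\mathcal Z$-splitting $S$ carries $\ell$. By Lemma 5.1, $\ell$ is carried by a subgroup $A$ such that $T_A$ is a point or has dense orbits. Here $A$ is either $G_v$ or a vertex group of a free splitting of $G_v$. The hypothesis on $\ell$ rules out a point.

We now argue as in [BHW, Lemma 1.5], which rests on [H2]. Let $Y$ be the closure of $T_A$ in $T$. Apply (F6) to $S$ and to the free splitting of $G_v$. It shows that $gY\cap Y$ has at most one point when $g\notin A$. Since $T$ is mixing, finitely many translates of $Y$ cover any arc. So the translates form a transverse covering, and their incidence graph with their intersection points is a tree [G2, §4].

For each intersection point $x$, take a copy $S_x$ of the subtree of $S$ spanned by $\{gv:x\in gY\}$. Take disjoint copies of the trees $gY$, and glue $x\in gY$ to $gv\in S_x$. The result is an $\mathbb R$-tree in which peripheral subgroups are elliptic.

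Collapsing the $S_x$ gives $T$. Collapsing the $gY$ gives a simplicial tree that maps to $S$, edge to edge. Its minimal subtree is therefore a $\mathcal Z$-splitting compatible with $T$. This is impossible because $T$ is $\mathcal Z$-averse.

So no $\mathcal Z$-splitting carries $\ell$. By Theorem A, any tree dual to $\ell$ is compatible with $T$. The rest follows from (H).

### Part 2

For $\xi\in\partial_\infty R$, the *limit set* $\Lambda^2(\xi)$ consists of the leaves $(\lim k_n,\lim k_n\xi)$, with $k_n\in G$, and their flips. We use two more facts about trees with dense orbits.

**(F7)** [GH, Proposition 4.19]. If $Q(\xi)\in\overline T$, then $\Lambda^2(\xi)\subset L^2(T)$.

**(F8)** [GH, Remark 7.7, Lemma 7.8, Proposition 7.22]. Let $K_f$ be the compact convex hull of $\Omega_f$. For every $x\in T$, there is a ray $e_1e_2\cdots$ in $R$ with $x\in K_{e_n}$ for all $n$. Its end $\xi$ satisfies $Q(\xi)=x$.

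Apply (F8) to a regular point $x\in T$, and put $\Lambda=\Lambda^2(\xi)$.

*First, $\Lambda\subset L^2(T')$ for every $T'\in\mathcal C$.* The tree $T'$ has dense orbits, since otherwise it would be compatible with its Levitt splitting. By (H), there is an alignment-preserving surjection $\pi:T'\to T$. Since $x$ has trivial stabilizer, Lemma 2.2 shows that $\pi^{-1}(x)$ is a single point $x'$.

Suppose $Q'(\xi)\in\partial_\infty T'$. Choose $y\ne x'$ on the ray from $x'$ to $Q'(\xi)$, and choose $g_n\to\xi$. For large $n$ we have $y\in[x',g_nx']$, so $\pi(y)\in[x,g_nx]$. As $\pi(y)\ne x$, this contradicts $g_nx\to Q(\xi)=x$. Hence $Q'(\xi)\in\overline{T'}$, and (F7) applies.

*Second, some leaf of $\Lambda$ is not carried by a point stabilizer of $T$.* Put $Z_f=Q^2(\Lambda_f)$. We claim that
$$d(x,Z_{e_n})\to0.\tag{6}$$
Every subsequence has a further subsequence along which $e_n=g_nf$ for a fixed edge $f$, the points $g_n^{-1}x$ converge metrically to some $z\in K_f$, and $(g_n^{-1},g_n^{-1}\xi)$ converges. The limit is a leaf of $\Lambda_f$ with $Q^2$-image $z$. This proves (6).

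Suppose every leaf of $\Lambda$ is carried by a point stabilizer. A leaf in $\partial^2G_z$ lies in $R_{G_z}$ and has $Q^2$-image $z$. By (F2), an edge lies in only finitely many of the trees $R_{G_z}$. So each $Z_f$ is finite and consists of points with nontrivial stabilizer.

For a vertex $u$ of $R$, the set $\bigcup_{f\ni u}Z_f$ is then a finite union of $G_u$-orbits. It is uniformly discrete, because a nontrivial $G_u$ acts freely on the directions at its fixed point. The constant can be chosen independently of $u$.

By (6), choose $z_n\in Z_{e_n}$ tending to $x$. Uniform discreteness forces $z_n=z_{n+1}$ for large $n$. Then $x=z_n$ has nontrivial stabilizer, a contradiction.

The leaf just found is dual to every tree in $\mathcal C$. By part 1, it is dual to no other tree.

### Part 3

By parts 1 and 2, all trees of $\mathcal C$ share a leaf that no $\mathcal Z$-splitting carries. Theorem A makes them pairwise compatible.

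Identify trees with their length functions. By Corollary 4.3 and (H), $\mathcal C$ is a convex cone. It is finite-dimensional, because $\overline{\mathcal O}$ has finite topological dimension [H1].

Choose $T_*$ in its relative interior. For each $T'\in\mathcal C$, we have $T_*-\varepsilon T'\in\mathcal C$ for small $\varepsilon>0$. By Corollary 4.3, $T_*$ has a Lipschitz alignment-preserving map onto $T'$. So $T'$ is obtained from a non-atomic invariant length measure on $T_*$.

The trees obtained from nonzero such measures form the cone over a finite-dimensional simplex in $\overline{\mathcal O}$; see [G1, §5] and, for free products, [GH, §13.2]. Each is compatible with $T_*$, so it lies in $\mathcal C$. Hence this cone equals $\mathcal C$. ∎
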